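\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Fractal dimension of spin-glass interfaces in every dimension\\
via a solvable renormalization at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Ising spin glasses, strong disorder renormalization gives a good fractal dimension $d_s$ of domain walls but a poor droplet exponent $\theta$, while the Migdal-Kadanoff approximation does the opposite. We construct a decimation of the hypercubic lattice that yields both. Its wall energy obeys the Migdal-Kadanoff recursion exactly, and its wall dimension is given exactly, in every $d$, by a finite transfer matrix. This gives $(\theta,d_s)\simeq(-0.27,1.267)$ in $d=2$ and $(0.255,2.461)$ in $d=3$. We also prove that the box variant of Monthus' procedure, with any finite range for the choice of the partner spin, produces walls of dimension strictly above $d-1$ in every $d\geq2$.
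\end{abstract}

\maketitle

\section{Introduction}

The droplet theory \cite{droplet} describes the zero-temperature fixed point of a spin glass by two exponents. To define them, one compares the ground states of a sample of volume $L^d$ under Periodic (P) and Anti-Periodic (AP) boundary conditions. The bonds satisfied in only one of the two states form a domain wall.

(i) Its energy scales as $E^{DW}\sim L^{\theta}$. Numerically, $\theta=-0.2793(3)$ in $d=2$ \cite{KW} and $\theta=0.24(1)$ in $d=3$ \cite{boettcher}.

(ii) Its number of bonds scales as $\Sigma^{DW}\sim L^{d_s}$. Numerically, $d_s=1.27319(9)$ in $d=2$ \cite{KW}, and small samples give $d_s\simeq2.58$ in $d=3$ \cite{PY}.

The standard real-space procedures capture only one exponent each. The Migdal-Kadanoff (MK) approximation \cite{MK} gives good values of $\theta$ \cite{MKtheta}, but is associated with the trivial value $d_s=d-1$. Monthus \cite{monthus} introduced a Strong Disorder renormalization (SDRG), measured $d_s\simeq1.27$ and $2.55$ together with poor values of $\theta$, and asked for a procedure reproducing both exponents. Wang, Moore and Katzgraber \cite{WMK} extended these simulations to larger samples and up to $d=6$. They revised the SDRG values to $1.2529(14)$ and $2.5256(30)$, and raised the same question. More recently, exact planar ground states have been organized into a renormalization based on matchings \cite{pandey}. Rigorous results such as disorder chaos are also available \cite{chatterjee}. None of these works computes $d_s$ analytically or proves that the SDRG walls are fractal.

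We obtain two results. The first is a renormalization whose droplet exponent is exactly the MK one, and whose walls have an exactly computable dimension $d-1<d_s<d$ in every $d\ge2$ (Theorem \ref{thm1}). Table \ref{tab} compares it with the earlier procedures. In $d=2$ both exponents are within about $0.01$ of the numerical values. The second result concerns the SDRG itself: we prove that its box variant with finite range has $d_s>d-1$ in every $d\geq2$ (Theorem \ref{thm2}). Both theorems are about renormalization procedures, as in Refs. \cite{monthus,WMK}, and not about the exact ground states.

\begin{table}[h]
\begin{tabular}{l|cc|cc}
 & $\theta(d=2)$ & $d_s(d=2)$ & $\theta(d=3)$ & $d_s(d=3)$\\ \hline
Direct numerics \cite{KW,boettcher,PY} & $-0.2793(3)$ & $1.27319(9)$ & $0.24(1)$ & $2.58$\\
MK on the diamond lattice \cite{MKtheta} & $-0.27$ & $1$ & $0.255$ & $2$\\
SDRG \cite{monthus,WMK} & $-0.09$ & $1.2529(14)$ & $0.75$ & $2.5256(30)$\\
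Present procedure & $-0.27$ & $1.2671$ & $0.255$ & $2.4606$
\end{tabular}
\caption{The SDRG values of $\theta$ are those of the box variant. In the last line, $d_s$ follows from Eqs. \ref{pol2} and \ref{pol3}, and $\theta$ is the published value for the recursion of Eq. \ref{diamond}.}
\label{tab}
\end{table}

Section \ref{sec_rg} defines the procedure, and section \ref{sec_exact} solves it. Section \ref{sec_box} treats the box variant. Section \ref{sec_concl} discusses what remains open.

\section{Renormalization at zero temperature}
\label{sec_rg}

We consider $H=-\sum_{(i,j)}J_{ij}S_iS_j$ with $S_i=\pm1$, on the periodic hypercubic lattice of side $L=2^n$ in dimension $d\geq2$. The couplings are independent standard Gaussian variables. Any other symmetric density would do. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The Strong Disorder step}

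The elementary step of Ref. \cite{monthus} \emph{ties} a spin $i$ to its partner $j_{max}$, the spin to which it is most strongly coupled, and transfers its other couplings:
\begin{equation}
S_i=\sgn(J_{i,j_{max}})\,S_{j_{max}},\qquad
J^R_{j_{max},j}=J_{j_{max},j}+\sgn(J_{i,j_{max}})\,J_{ij}.
\label{sdrg}
\end{equation}
Spins are selected by the largest value of
\begin{equation}
\Omega_i=|J_{i,j_{max}}|-\Big(\sum_{j\neq j_{max}}J_{ij}^2\Big)^{1/2}.
\label{omega}
\end{equation}
The step is exact when $i$ has two neighbors. We use the bond moving of Migdal and Kadanoff \cite{MK}, one axis at a time, to be always in that case.

\subsection{Formulation of the procedure}

At every stage the remaining spins form a rectangular periodic lattice. We measure coordinates in units of its spacings, and call $K_a(x)$ the coupling between $x$ and $x+e_a$.

A \emph{sweep along the axis $a$} removes all sites with $x_a$ odd. For such a site, let $x^\pm=x\pm e_a$, let $K^\pm(x)$ be the coupling between $x$ and $x^\pm$, and let $\sigma(x)=\sgn K^-(x)$. The sweep has two steps.

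(1) Each bond lying in an odd plane is moved to the preceding plane, with the sign required by gauge invariance:
\begin{equation}
K^R_{a'}(x^-)=K_{a'}(x^-)+\sigma(x)\,\sigma(x+e_{a'})\,K_{a'}(x)\qquad(a'\neq a).
\label{move}
\end{equation}
This is the only approximation.

(2) The spin $x$ now has two neighbors. It is tied by Eq. \ref{sdrg} to the one with the larger $|K^\pm(x)|$. This contributes $-\max(|K^+|,|K^-|)$ to the energy and leaves the coupling
\begin{equation}
K_a^R(x^-)=\sgn(K^+K^-)\min(|K^+|,|K^-|).
\label{series}
\end{equation}

The cycle $a=1,\dots,d$ is repeated $n$ times. One spin remains, coupled to its periodic images by $K_1^{last},\dots,K_d^{last}$, which contribute $-\sum_aK_a^{last}$ to the energy. We set it to $+1$ and recover all $L^d$ spins from the ties. As in Ref. \cite{monthus}, $\Sigma^{DW}$ counts the bonds \emph{of the original lattice} whose satisfaction differs between the P and AP runs. The energy $E^{DW}$ is the difference of the renormalized energies of the two runs.

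\subsection{Statistics of the couplings and droplet exponent}

\begin{lemma}\label{coins}
After each sweep, the couplings are independent, with a symmetric density depending only on their direction. The choices between $x^+$ and $x^-$ made so far are independent fair coins, and they are independent of these couplings.
\end{lemma}

\emph{Proof.} We argue by induction. Given the couplings along $a$, the signs $\sigma$ in Eq. \ref{move} do not change the joint law of the transverse couplings, which are independent and symmetric. The new transverse couplings are therefore independent of all couplings along $a$. Distinct new couplings are built from disjoint pairs of old ones. Finally, exchanging $K^+(x)$ and $K^-(x)$ preserves their law and the value of Eq. \ref{series}, and it reverses the choice. Hence the choice is fair and independent of that value. $\square$

The AP run starts with reversed couplings between the planes $x_1=L-1$ and $x_1=L$. In a sweep along the axis $1$, these are the $K^+$ of the last odd plane, so no $\sigma$ is affected. In the other sweeps they are only added to each other. By induction, the two runs differ only by the sign of the couplings along the axis $1$ that end on the plane $x_1=L$. Thus they make the same choices, and $E^{DW}=2K_1^{last}$.

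During one cycle, the couplings along the axis $1$ undergo Eq. \ref{series} once and then Eq. \ref{move} $d-1$ times. By Lemma \ref{coins}, the law of $E^{DW}/2$ is the $n$-th iterate of
\begin{equation}
K^R=\sum_{i=1}^{2^{d-1}}\sgn(K_iK_i')\min(|K_i|,|K_i'|),
\label{diamond}
\end{equation}
with independent variables on the right. This is exactly the zero-temperature recursion of the diamond lattice, so $\theta=\theta^{MK}$.

\subsection{Differences with earlier procedures}

Monthus observed that Eq. \ref{sdrg} reproduces Eq. \ref{diamond} on the diamond lattice \cite{monthusLR}, where the wall always cuts $L^{d-1}$ bonds. The difference here is that an eliminated spin stays at its own site and follows its partner. It does not travel with a bond that is moved later. Neighboring spins choose their sides independently, so the wall also cuts transverse bonds at every scale. Unlike the SDRG and the greedy algorithm \cite{greedy}, the procedure leaves the choices independent, and this makes it solvable.

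The resulting geometry resembles Poissonian coloring, where each new point copies the color of its nearest predecessor \cite{aldous}. There the dimension of the frontier is known to lie strictly between $d-1$ and $d$ \cite{BBCS}.

\section{Exact fractal dimension}
\label{sec_exact}

Define the transition probabilities
\begin{equation}
p(0,0)=\tfrac34,\quad p(0,1)=\tfrac14,\quad p(1,0)=p(1,1)=\tfrac12 .
\end{equation}
Let $T$ be the matrix indexed by the $2^d-1$ nonzero binary words of length $d$, whose only nonzero entries are
\begin{equation}
T(w_1w_2\dots w_d\,;\,w_2\dots w_dw')=p(w_1,w').
\label{T}
\end{equation}
Every word leads to $1\dots1$ and can be reached from it, and $T(1\dots1;1\dots1)>0$. So $T$ is primitive. Let $\lambda$ be its Perron eigenvalue, and set $\mu=2\lambda$.

\begin{theorem}\label{thm1}
For every $d\geq2$, the number
\begin{equation}
d_s=d\log_2\mu
\end{equation}
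satisfies $d-1<d_s<d$. As $L\to\infty$, the ratio $\Sigma^{DW}/L^{d_s}$ converges in law, with its first two moments, to a random variable that is almost surely positive and is not constant.
\end{theorem}

In particular, the average and the width of $\Sigma^{DW}$ both scale as $L^{d_s}$, as was observed numerically for the SDRG \cite{monthus}.

\subsection{Average size of the wall}

Extend the ties periodically to $\ZZ^d$. Following them from a site $x$ leads to a point of $L\ZZ^d$, whose first coordinate we write as $L\tau(x)$. If two sites differ by at most one spacing in every coordinate, the same holds for their images after a sweep. Hence their values of $\tau$ differ by at most one. The AP run reverses exactly the ties that arrive on the plane $x_1=L$ from below. Therefore a bond $(x,y)$ belongs to the wall if and only if $\tau(x)\neq\tau(y)$.

Only the first $N=d(n-1)+1$ sweeps affect $\tau$. Let $\Lambda_t$ be the lattice after $t$ sweeps. To obtain a closed recursion we also count diagonal pairs. For $z\in\{0,1\}^d$ with $|z|$ nonzero entries, set
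\begin{equation}
\Sigma_t(z)=2^{-|z|}\sum_{Z:\ |Z_a|=z_a\ \forall a}\#\{x\in\Lambda_t \bmod L:\ \tau(x)\neq\tau(x+Z)\},
\end{equation}
where $Z$ is measured in the spacings of $\Lambda_t$. Then
\begin{equation}
\Sigma_t(0)=0,\qquad \Sigma^{DW}=\sum_a\Sigma_0(e_a),\qquad \Sigma_N(z)=2^{d-1}z_1 .
\end{equation}

The values of $\tau$ on $\Lambda_t$ depend only on the coins of the sweeps after $t$. Condition on these, and undo the sweep $t\le N$, of axis $a$. Consider a pair $(x,x+Z)$ of $\Lambda_{t-1}$ with $Z\ne0$.

(a) If $Z_a=\pm1$, exactly one of the two sites is odd. It moves towards or away from the other, so the new $|Z_a|$ is $0$ or $1$ with probability $1/2$.

(b) If $Z_a=0$, both sites are even for half of the pairs, and then $Z_a$ stays $0$. For the other half both are odd. They are distinct modulo $L$, because all periods of $\Lambda_{t-1}$ are at least $2$. Their coins are thus independent, and the new $Z_a$ is $0,+1,-1$ with probabilities $\frac12,\frac14,\frac14$.

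The other coordinates of $Z$ do not change, and $\Lambda_{t-1}$ has twice as many sites as $\Lambda_t$. Summing over $x$ and over the signs gives
\begin{equation}
\EE\big[\Sigma_{t-1}(z)\,\big|\,\text{later coins}\big]=2\sum_{w'=0,1}p(z_a,w')\,\Sigma_t(z\text{ with $z_a$ replaced by }w').
\label{rec}
\end{equation}
Let $V_m$ be the vector of the $\Sigma_{N-m}(z)$, $z\neq0$, where each $z$ is read cyclically starting from the next axis to be swept. Eq. \ref{rec} becomes $\EE[V_m|{\cal F}_{m-1}]=2TV_{m-1}$, where ${\cal F}_m$ is generated by the $m$ sweeps already undone. Also $V_0=2^{d-1}\phi$ with $\phi(w)=w_d$. We obtain, for every $L=2^n$,
\begin{equation}
\EE\,\Sigma^{DW}=L^d\sum_{|w|=1}\big(T^{\,d(n-1)+1}\phi\big)(w).
\label{mean}
\end{equation}

The row sums of $T$ are at most one, and the row $10\dots0$ has sum $1/2$. Hence $\lambda<1$, which is $d_s<d$. If $w_d=1$, this letter keeps the word nonzero for $d-1$ steps and is then replaced by $1$ with probability $1/2$. If $w_d=0$, then $(T^d\phi)(w)>0$. So $T^d\phi\geq\phi/2$, with strict inequality for some words. Pairing with the positive left eigenvector gives $\lambda^d>1/2$, which is $d_s>d-1$.

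\subsection{Statistics over disordered samples}

The law of $(V_0,V_1,\dots)$ does not depend on $n$, so all sizes can be built from one infinite sequence of refinements. We use the martingale argument familiar from branching processes.

Let $\xi_m=V_m-2TV_{m-1}$. Reversing one coin of step $m$ changes $\tau$ at one site at most, and so changes each entry of $V_m$ by at most $2$. It has no effect unless $\tau(x^+)\neq\tau(x^-)$, and the number of such coins is an entry of $V_{m-1}$. The Efron-Stein inequality then gives
\begin{equation}
\EE\big[\,|\xi_m|^2\,\big|\,{\cal F}_{m-1}\big]\leq C|V_{m-1}|,\qquad \EE|\xi_m|^2\leq C\mu^m .
\label{var}
\end{equation}
Since $\mu>1$, the series $\sum_j\mu^{-j}(\EE|\xi_j|^2)^{1/2}$ converges. Now
\begin{equation}
\mu^{-m}V_m=(T/\lambda)^mV_0+\sum_{j=1}^m(T/\lambda)^{m-j}\mu^{-j}\xi_j ,
\end{equation}
and $(T/\lambda)^m\to r\,l^{\top}$, where $r$ and $l$ are the positive right and left eigenvectors with $l\cdot r=1$. So $\mu^{-m}V_m\to Wr$ in mean square, where $W$ is the limit of the martingale $\mu^{-m}\,l\cdot V_m$. As $\mu^N=\mu^{1-d}L^{d_s}$, the ratio $\Sigma^{DW}/L^{d_s}$ converges to a positive multiple of $W$.

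Given ${\cal F}_m$, the variable $W$ has mean at least $c|V_m|\mu^{-m}$. By Eq. \ref{var} its variance is at most $C|V_m|\mu^{-2m}$. Chebyshev's inequality bounds the conditional probability of $W=0$ by $C/|V_m|$. Every lattice line along the axis $1$ meets the wall, so $|V_m|\to\infty$ and $W>0$ almost surely.

Finally, consider the first refinement. For $Z_1=\pm1$ we have $\sum_x[\tau(x+Z)-\tau(x)]=\pm2^{d-1}$, so $\Sigma_{N-1}(z)\geq2^{d-1}z_1$. Equality holds for all $z$ if all coins agree. Otherwise some transverse bond is cut. Hence $l\cdot V_1$ is not constant, and neither is $W$. This completes the proof of Theorem \ref{thm1}. $\square$

\subsection{Application in dimensions $d=2$ and $d=3$}

In $d=2$, with the words ordered as $01,10,11$,
\begin{equation}
T=\begin{pmatrix}0&3/4&1/4\\ 1/2&0&0\\ 0&1/2&1/2\end{pmatrix},\qquad 2\mu^3-2\mu^2-3\mu+2=0 .
\label{pol2}
\end{equation}
The largest root is $\mu\simeq1.55139$, so $d_s\simeq1.2671$. The distance to the value of Ref. \cite{KW} is $0.006$, against $0.020$ for the SDRG on large samples \cite{WMK}.

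In $d=3$, the characteristic equation of the $7\times7$ matrix $2T$ is
\begin{equation}
4\mu^7-4\mu^6-2\mu^5-13\mu^4+10\mu^3+2\mu^2+6\mu-4=0 .
\label{pol3}
\end{equation}
The largest root is $\mu\simeq1.76565$, so $d_s\simeq2.4606$. This is further from $2.58$ than the SDRG value is. The reference value is itself uncertain: within the SDRG, restricting to the small sizes of the direct studies raises the estimate by about $0.08$ \cite{WMK}.

\subsection{Higher dimensions and other rescaling factors}

In any dimension, $\lambda$ solves one scalar equation. Restore the word $0\dots0$ in Eq. \ref{T}. This gives a Markov chain made of $d$ independent copies of $p$, updated in turn. Its probability of return to $0\dots0$ after $m$ steps is
\begin{equation}
P_m=\prod_{i=0}^{d-1}\frac{2+4^{-\lfloor(m+i)/d\rfloor}}{3}\ \longrightarrow\ P_\infty=(2/3)^d .
\end{equation}
Let $G(s)=\sum_mP_ms^m$. The generating function of first returns is $1-1/G(s)$. Excursions are governed by $T$, so this function diverges at $s=1/\lambda$, and the continuation of $G$ vanishes there. Thus $s=1/\lambda$ solves
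\begin{equation}
\frac{P_\infty}{s-1}=\sum_{m\geq0}(P_m-P_\infty)s^m,\qquad 1<s<4^{1/d}.
\end{equation}
The solution is unique, since the left side decreases and the right side increases. One finds $d_s\simeq3.60$ in $d=4$ and $d_s\simeq4.70$ in $d=5$.

One may also keep one plane out of $b$, and cut each segment of $b$ bonds at its weakest bond. The cut is uniformly placed, so the site at offset $j$ moves forward with probability $j/b$. Averaging over $j$ in cases (a) and (b) gives $p(0,1)=(b^2-1)/(3b^2)$ and $p(1,1)=(b^2+2)/(3b^2)$. The exception is the word $10\dots0$, where both sites lie on one segment and $p(1,1)=1/b$. The exponent of the average size is then $d\log_b(b\lambda)$. For $b=3$ it equals $1.282$ in $d=2$ and $2.485$ in $d=3$, so the dependence on this choice is weak.

\section{Box variant of the Strong Disorder renormalization}
\label{sec_box}

We now show that the wall is also fractal when no bond is moved and all couplings are transferred by Eq. \ref{sdrg}.

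\subsection{Procedure and result}

We identify sites with unit cubes, and call a dyadic cube of side $2^k$ a $k$-box. In the box variant of Ref. \cite{monthus}, each $(k-1)$-box holds one spin when level $k$ begins. The level consists of $2^d-1$ sweeps. In a sweep every $k$-box is visited once, and its spin of largest $\Omega_i$ is eliminated by Eq. \ref{sdrg}.

We make one modification. Fix an integer $A\geq1$. In the choice of $j_{max}$ and in Eq. \ref{omega}, we use only the spins $j$ whose $(k-1)$-box is at most $A$ boxes away from that of $i$ in each coordinate. Longer couplings are kept and transferred as usual. The procedure of Ref. \cite{monthus} is the case $A=\infty$.

We also fix the conventions that were left open there. In each sweep the boxes are visited in the order of independent uniform clocks. Equalities are resolved by independent uniform labels on the sites, and $\sgn0=1$. The AP run uses the same couplings, clocks and labels, with $S_{x+Le_1}=-S_x$. What is done at the last few levels, where the range wraps around the sample, plays no role.

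\begin{theorem}\label{thm2}
For every $d\geq2$ and every finite $A\geq1$, there are $\epsilon,c,C>0$ such that $\Sigma^{DW}\geq cL^{d-1+\epsilon}$ with probability at least $1-C/L$.
\end{theorem}

Let $u=(1+S^PS^{AP})/2$, viewed as a function on $\mathbb R^d$ with values $0$ and $1$. It satisfies $u(x+Le_1)=1-u(x)$ and is periodic in the other directions. The area of its jump set in one period is $\Sigma^{DW}$.

We show that $u$ is seldom close to the indicator of a half-space, and that this forces a large area. The strategy is that of Aizenman and Burchard for random curves \cite{AB}. For surfaces that are non-flat at \emph{all} scales, see David \cite{david}. Here flat pieces do occur, so we prove the estimate that we need.

\subsection{Locality}

A \emph{$k$-cluster} is the set of sites tied, directly or not, to one spin at the end of level $k$. The \emph{data} are the couplings, clocks and labels. We write $B(y,r)$ for the ball of center $y$ and radius $r$. Lemmas \ref{local} and \ref{straddle} refer to the procedure on $\ZZ^d$, and their constants do not depend on $k$.

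\begin{lemma}\label{local}
For all $y$, $k$ and $R\geq1$, there is an event ${\cal G}$ of probability at least $1-Ce^{-R}$, determined by the data in $B(y,4R2^k)$, with the following property. On ${\cal G}$, the $k$-clusters meeting $B(y,R2^k)$ lie in $B(y,4R2^k)$, and the same data determine them together with their internal signs.
\end{lemma}

\emph{Proof.} A visit reads and modifies only the clusters of spins within $A$ boxes. Within one sweep, both ties and information therefore propagate along chains of boxes with monotone clocks and bounded steps. A chain of $m$ steps starts from a given box with probability at most $C^m/m!$. In particular, the procedure is well defined on $\ZZ^d$.

Let ${\cal G}$ be the event that at each level $k-i\geq1$, no chain of more than $cR+i$ steps starts in $B(y,3R2^k)$. It fails with probability at most
\[
\sum_{i\ge0} C(R2^i)^d\,\frac{C^{cR+i}}{\lfloor cR+i\rfloor!}\leq Ce^{-R}.
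\]
On ${\cal G}$, the total distance of propagation is at most $C\sum_i(cR+i+1)2^{k-i}$. This is below $R2^k/2$ for $c$ small and $R$ large, which gives the claim. Bounded $R$ is covered by enlarging $C$. $\square$

If $8R2^k<L$, then on ${\cal G}$ the P and AP runs both build these clusters with the same signs. So $u$ is constant on each of them.

\subsection{Clusters straddle every plane}

The next lemma is what distinguishes the SDRG from block renormalization.

\begin{lemma}\label{straddle}
There are $R_0,\eta>0$ such that the following holds for every $k\geq1$, every half-space $D$ and every $y\in\partial D$. With probability at least $\eta$, some $k$-cluster has volume at least $\eta2^{kd}$ in $B(y,R_02^k)$ on each side of $\partial D$.
\end{lemma}

\emph{Proof.} Suppose not, and take counterexamples $(k_m,D_m,y_m)$ with $R_0=m$ and $\eta=1/m$. Rescale so that the $(k_m-1)$-boxes are unit cubes. After translations in $2\ZZ^d$ and passage to a subsequence, $y_m$ and $D_m$ converge, the latter to a half-space $D$.

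Call a hyperplane \emph{respected} by a family of clusters if, in every fixed ball, the largest volume that a single cluster has on both sides tends to zero in probability. Then $\partial D$ is respected by the $k_m$-clusters, and hence by the $(k_m-1)$-clusters. The law of the state at the end of level $k_m-1$ is invariant under all symmetries of the unit cubic tiling. So every image of $\partial D$ is respected by the $(k_m-1)$-clusters. In steps 1 to 3, clusters are $(k_m-1)$-clusters. By Lemma \ref{local}, their diameters have uniformly exponential tails.

\emph{Step 1: $\partial D$ is normal to an axis.} Suppose that some images of $\partial D$ cut space into congruent cells of volume $v$. With probability tending to one, each cell in a fixed cube of side $\rho$ needs a cluster of its own. There is one spin per unit box, so the expected number of clusters meeting that cube is $\rho^d+O(\rho^{d-1})$. Hence $v\geq1$.

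Let $\nu$ be the normal of $D$. Its images span $\mathbb R^d$. If $\nu\cdot\ZZ^d$ were dense, translates of $d$ independent hyperplanes would give $v<1$. So we may scale $\nu$ to a primitive integer vector, and any $d$ independent images give $v=1/|\det(\nu^{(1)},\dots,\nu^{(d)})|$. Suppose that $\nu$ has two nonzero entries. Reversing one of them gives an independent image $\nu'$ with $\nu-\nu'\in2\ZZ^d$. Complete $\nu,\nu'$ to a basis with further images. The determinant is even, so $v\leq1/2$, which is impossible. Thus the images of $\partial D$ contain a grid of unit cubic cells.

\emph{Step 2: the clusters are the cells.} Assign each cluster to the cell where it has the most volume. By translation invariance, a cell receives exactly one cluster on average. It receives at least one with probability tending to one, hence exactly one with probability tending to one. So, near the origin, each cluster coincides with its cell up to a volume tending to zero in probability.

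\emph{Step 3: $\Omega$ has local maxima.} Order the spins by their values of $\Omega$ at the start of level $k_m$, using the labels in case of equality. Fix a large integer $R$. Call a spin high if it exceeds the threshold that is exceeded with probability $q=R^{-d}$. By Lemma \ref{local}, two spins at distance at least $R$ are both high with probability at most $q^2+Ce^{-cR}$. Consider the event that the spin of the box $0$ is high and no spin on the boundary of $[-R,R]^d$ is high. Its probability is at least
\[
q-CR^{d-1}(q^2+Ce^{-cR})\geq q/2 .
\]
On this event, the highest spin of the cube exceeds its $3^d-1$ neighbors. So the spin of a given box is such a local maximum with probability at least $c$, uniformly in $m$.

\emph{Step 4: contradiction.} By step 2, this spin and its partner fill two different cells. Up to an arbitrarily small probability, these are separated by one of finitely many images of $\partial D$. Pass to a subsequence and apply a symmetry. Then, with probability at least $c$, a fixed box holds a local maximum whose cell and whose partner's cell are separated by $\partial D$ itself. Independently, with probability at least $c$, the first sweep of level $k_m$ visits its $k_m$-box before the boundedly many boxes that could affect the decision. The tie is then made. It creates a cluster of volume $1-o(1)$ on each side of $\partial D$, although $\partial D$ is respected by the $k_m$-clusters. $\square$

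Choose $R_1\geq R_0$ such that ${\cal G}$, with $R=R_1$, fails with probability at most $\eta/2$. We say that the \emph{test} $(k,y,D)$ succeeds if ${\cal G}$ and the event of Lemma \ref{straddle} both occur. Success has probability at least $\eta/2$, depends only on the data in $B(y,4R_12^k)$, and implies
\begin{equation}
\int_{B(y,R_12^k)}|u-1_D|\geq\eta\,2^{kd}.
\label{test}
\end{equation}

\subsection{A wall that is seldom flat has a large area}

This subsection is deterministic, and its constants depend only on $d$. Fix $\kappa\in(0,1)$. We call $x$ \emph{flat at scale $s$} if there are a half-space $D$ and a point $y\in\partial D$ with $|y-x|\leq s$ such that
\begin{equation}
\int_{B(y,s/8)}|u-1_D|\leq\kappa s^d .
\end{equation}
Set $\delta=c_d\kappa^2$, with $c_d\le4^{-d}$ small enough. Write $\langle\cdot\rangle_s$ for the average over $B(x,s)$. The next lemma is a form of De Giorgi's principle that aligned normals imply flatness.

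\begin{lemma}\label{gain}
Let $f$ be smooth with values in $[0,1]$, and let $h=|\nabla f|+|u-f|/s$. If $x$ is not flat at scale $s$, then
\begin{equation}
|\langle\nabla f\rangle_s|\leq(1+\delta/4)\,\langle h\rangle_s-\delta\,\langle h\rangle_{s/4}.
\label{eqgain}
\end{equation}
\end{lemma}

\emph{Proof.} Take $x=0$ and $s=1$, and suppose that Eq. \ref{eqgain} fails. Put $\alpha=4^d\delta$. Since $|\langle\nabla f\rangle_1|\leq\langle h\rangle_1$ and $\langle h\rangle_{1/4}\leq4^d\langle h\rangle_1$, we get
\[
\langle h\rangle_{1/4}>\langle h\rangle_1/4,\qquad |\langle\nabla f\rangle_1|>(1-\alpha)\langle h\rangle_1 .
\]
Let $t$ be the coordinate along $\langle\nabla f\rangle_1$, and let $I=\int_{B(0,1)}h>0$. Then $\int_{B(0,1)}(h-\partial_tf)\leq\alpha I$. So $|u-f|$ and the negative part of $\partial_tf$ have integrals at most $\alpha I$. By Cauchy-Schwarz, the transverse gradient satisfies $\int|\nabla_\perp f|\leq\sqrt{2\alpha}\,I$.

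Let $Y$ be the cylinder $|t|<\frac12$, $|x_\perp|<\frac12$, and let $g(t)$ be the average of $f$ over its section at height $t$. The Poincar\'e inequality on each section gives the first bound below. The second follows by integrating $\partial_tf$ over the part $|t|<\frac14$ of $Y$, which contains $B(0,\frac14)$:
\begin{equation}
\int_Y|u-g|\leq C\sqrt\alpha\,I,\qquad g(\tfrac14)-g(-\tfrac14)\geq cI .
\label{g}
\end{equation}
In particular $I\leq C$. Replacing $g$ by its running maximum changes it by at most $C\alpha I$, so we may assume that $g$ is nondecreasing.

Since $u$ takes only the values $0$ and $1$,
\[
|g-1_{g>1/2}|=\min(g,1-g)\leq|u-g| .
\]
If $g(\frac38)\leq\frac12$, this minimum is at least $cI$ on $[\frac14,\frac38]$, which contradicts Eq. \ref{g} for small $\alpha$. The case $g(-\frac38)>\frac12$ is excluded in the same way. So $g$ crosses $\frac12$ at some $|t_0|\leq\frac38$, and $\int_Y|u-1_{t>t_0}|\leq C\sqrt\alpha\leq\kappa$. The ball of radius $\frac18$ centered on the axis at height $t_0$ lies in $Y$. Hence $0$ is flat. $\square$

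Let $M\geq32/\delta$ and $s_j=M^j$. Let $m$ be the largest integer with $s_{m+1}\leq L$. Call the index $j$ \emph{bad for $y$} if some point within distance $2s_j$ of $y$ is flat at scale $s_j$.

\begin{lemma}\label{area}
If every point $y$ has at most $m/2$ bad indices in $\{1,\dots,m\}$, then
\[
\Sigma^{DW}\geq\tfrac12L^{d-1}(1-3\delta/8)^{-m/2}.
\]
\end{lemma}

\emph{Proof.} Let $f_0$ be a mollification of $u$, and set
\[
f_j=\langle f_{j-1}\rangle_{s_j},\qquad h_j=|\nabla f_j|+|u-f_j|/s_{j+1}.
\]
The functions $h_j$ are periodic, and all integrals below are over one period. As the mollification scale tends to zero, $\int h_0\leq\Sigma^{DW}+o(1)$.

Integrating $\nabla f_{j-1}$ along segments gives $|f_j-f_{j-1}|\leq s_j\,\chi_j*|\nabla f_{j-1}|$, where $\chi_j$ is a probability measure on $B(0,s_j)$. Therefore
\begin{equation}
h_j\leq|\langle\nabla f_{j-1}\rangle_{s_j}|+\frac1M\big(h_{j-1}+\chi_j*h_{j-1}\big).
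\end{equation}
We bound the first term by Eq. \ref{eqgain} at non-flat points, and by $\langle h_{j-1}\rangle_{s_j}$ at flat points. Since $\delta\leq4^{-d}$, this bounds $h_j$ by a nonnegative kernel acting on $h_{j-1}$.

The kernel moves the mass located at a point by at most $s_j$. It multiplies that mass by at most $1+\delta/4+2/M\leq1+5\delta/16$. If no flat point lies within distance $s_j$, the factor is at most $1-3\delta/4+2/M\leq1-11\delta/16$. Mass that starts at $y$ is within $s_1+\dots+s_{j-1}\leq s_j$ of $y$ before step $j$. So it receives the smaller factor at least $m/2$ times, and
\[
\int h_m\leq(1-3\delta/8)^{m/2}\int h_0 .
\]

On the other hand, $f_m(x+Le_1)=1-f_m(x)$ implies
\[
\int_0^L|\partial_1f_m(x+te_1)|\,dt\geq|1-2f_m(x)|\geq1-2|u(x)-f_m(x)| .
\]
Integrating over $x$ and using $s_{m+1}\leq L$ gives $\int h_m\geq L^{d-1}/2$. $\square$

\subsection{Proof of Theorem \ref{thm2}}

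Let $Q$ be a large power of $2$. Set $\kappa=\eta Q^{-d}/3$, and let $M$ be the smallest power of $2$ with $M\ge32/\delta$. Then $M$ is of order $Q^{2d}$. Define the levels $k_j$ by $2^{k_j}=s_j/Q$.

Fix a lattice point $y$, and suppose that $j$ is bad for some point of its unit cube. Discretize positions with precision $c\kappa s_j$ and normals with precision $c\kappa$. This gives a deterministic list of at most $Q^C$ pairs $(y',D)$, with $y'\in\partial D$ and $B(y',s_j/10)\subset B(y,5s_j)$. For one pair of the list,
\begin{equation}
\int_{B(y',s_j/10)}|u-1_D|\leq2\kappa s_j^d<\eta\,2^{k_jd}.
\label{close}
\end{equation}

For each pair of the list, place $cQ$ points $y''$ on $\partial D$ such that the balls $B(y'',4R_12^{k_j})$ are disjoint, lie in $B(y',s_j/10)$, and avoid $B(y,5s_{j-1})$. This is possible because $d\geq2$ and $5s_{j-1}\leq2^{k_j}$. By Eq. \ref{test}, Eq. \ref{close} forces all the tests $(k_j,y'',D)$ of that pair to fail. These tests are independent.

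Let ${\cal E}_j(y)$ be the event that all tests fail for some pair of the list. Its probability is at most $Q^C(1-\eta/2)^{cQ}$. We fix $Q$ so large that this is at most $M^{-2d-4}$. The event ${\cal E}_j(y)$ depends only on the data in $B(y,5s_j)\setminus B(y,5s_{j-1})$, so ${\cal E}_1(y),\dots,{\cal E}_m(y)$ are independent. The probability that more than $m/2$ of them occur for some lattice point $y$ is at most
\[
L^d\,2^m\,M^{-(d+2)m}\leq C/L ,
\]
because $M^m\geq L/M^2$. Outside this event Lemma \ref{area} applies. It gives the theorem with $\epsilon=-\ln(1-3\delta/8)/(2\ln M)$. $\square$

\section{Conclusion}
\label{sec_concl}

Combining bond moving with the reconstruction of spins of the SDRG gives a single procedure that has the MK droplet exponent and an exactly known fractal dimension. The larger of the two errors on $(\theta,d_s)$ is about $0.01$ in $d=2$ and $0.12$ in $d=3$. For the SDRG it is about $0.19$ and $0.5$. We have also proved that the box variant of the SDRG with finite range gives fractal walls in all $d\geq2$.

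These results have limits. As in any MK scheme, $E^{DW}$ is a renormalized energy, and we do not claim that the original Hamiltonian, evaluated on the two reconstructed configurations, has the same scaling. In $d=3$, our $d_s$ taken alone is further from the direct estimates than the SDRG value. The solvable procedure has $d_s<d$ in every dimension, so it does not reproduce the space-filling walls reported for the SDRG at $d=6$ \cite{WMK}. Finally, the exponent $\epsilon$ of Theorem \ref{thm2} is not explicit, and the case $A=\infty$ is not covered.

\end{document}
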